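# Filtered commensurations of normal subgroups of $\mathrm{Aut}(F_N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge3$ and let $\Gamma$ be any normal subgroup of $\mathrm{Aut}(F_N)$ that contains a non-inner automorphism. A commensuration of $\Gamma$ that respects infinitely many terms of the Andreadakis–Johnson filtration is a conjugation in $\mathrm{Aut}(F_N)$. This holds even when $\Gamma$ is free, and in general no finite number of terms suffices.

## 1. Introduction

A group $G$ acts by conjugation on each of its normal subgroups $\Gamma$. One says that $\Gamma$ is *rigid in $G$* if these conjugations account for all isomorphisms between finite-index subgroups of $\Gamma$. Following Ivanov's work on mapping class groups [Iva], Farb and Handel [FH] proved that $\mathrm{Out}(F_N)$ is rigid in itself for $N\ge4$. Horbez and Wade [HW] added the case $N=3$ and treated many subgroups of infinite index (see also [HHW]). Bridson and Wade [BW] proved that $\mathrm{Aut}(F_N)$ and its Torelli subgroup $\mathrm{IA}_N$ are rigid in $\mathrm{Aut}(F_N)$ for $N\ge3$.

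All of these results concern subgroups with many commuting elements. So does the theorem of Brendle and Margalit [BM] on normal subgroups of mapping class groups, which assumes an element of small support. Some hypothesis is unavoidable, since the ambient groups have free normal subgroups of infinite rank [DGO].

In this article we prove a rigidity theorem that makes no assumption on supports or commutation. It identifies the conjugations among the commensurations of *every* normal subgroup of $\mathrm{Aut}(F_N)$ that is not contained in $\mathrm{Inn}(F_N)$.

The $k$th term $\mathcal A_k$ of the *Andreadakis–Johnson filtration* [And] is the kernel of the action of $\mathrm{Aut}(F_N)$ on $F_N/\gamma_{k+1}F_N$. Thus $\mathcal A_0=\mathrm{Aut}(F_N)$ and $\mathcal A_1=\mathrm{IA}_N$. The *depth* $\nu(\gamma)$ of an automorphism $\gamma\ne1$ is the largest $k$ with $\gamma\in\mathcal A_k$, and $\nu(1)=\infty$. We write $\Gamma_k=\Gamma\cap\mathcal A_k$.

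**Definition 1.1** (Substantial subgroups). A subgroup $\Gamma<\mathrm{Aut}(F_N)$ is *substantial* if its image in $\mathrm{Out}(F_N)$ is infinite and $\Gamma\cap g\Gamma g^{-1}$ has finite index in $\Gamma$ for all $g\in\mathrm{Aut}(F_N)$.

For $N\ge3$, every normal subgroup not contained in $\mathrm{Inn}(F_N)$ is substantial (Lemma 5.1). Finite-index subgroups of substantial subgroups are substantial.

**Theorem A.** *Let $N\ge3$ and let $f\colon\Gamma\to\Gamma'$ be an isomorphism between substantial subgroups of $\mathrm{Aut}(F_N)$. The following are equivalent.*

1. *There exists $\psi\in\mathrm{Aut}(F_N)$ with $f(\gamma)=\psi\gamma\psi^{-1}$ for all $\gamma\in\Gamma$.*
2. *For infinitely many $k$ there exists $l$ with $f(\Gamma_k)=\Gamma'_l$.*
3. *The ratio $\nu(f(\gamma))/\nu(\gamma)$, for $\gamma\neq1$, has a limit in $[0,\infty]$ as $\nu(\gamma)\to\infty$.*

This gives a necessary and sufficient condition for a normal subgroup to have only the obvious automorphisms.

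**Corollary B.** *Let $N\ge3$ and let $\Gamma$ be a normal subgroup of $\mathrm{Aut}(F_N)$ not contained in $\mathrm{Inn}(F_N)$. The natural map $\mathrm{Aut}(F_N)\to\mathrm{Aut}(\Gamma)$ is an isomorphism if and only if $\Gamma_k$ is characteristic in $\Gamma$ for infinitely many $k$. Moreover, two such normal subgroups are isomorphic as filtered groups only if they are equal.*

The proofs cited above recognise configurations of commuting subgroups, and in a free group there is nothing of this kind to recognise. Our starting point is that the missing commuting elements always appear in the graded Lie algebra $\bigoplus_k(\Gamma_k/\Gamma_{k+1})\otimes\mathbb Q$. The Johnson homomorphisms embed this algebra in the algebra $\mathfrak d=\bigoplus_{k\ge0}\mathfrak d_k$ of derivations of the free Lie algebra of rank $N$ over $\mathbb Q$. We show that the image contains many *shears*, the infinitesimal analogues of transvections, and we use them to prove a vanishing theorem.

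**Theorem C.** *Let $N\ge3$ and let $\mathfrak n\subset\bigoplus_{k\ge1}\mathfrak d_k$ be a graded subalgebra that is normalised by $\mathfrak d_0\oplus\mathfrak d_1$ and contains a non-inner derivation. Let $\delta\colon\mathfrak n\to\mathfrak d$ be a linear map, homogeneous of degree $d\ge0$, such that*
$$\delta[D,D']=[\delta D,D']+[D,\delta D'].$$
*Then $\delta=[E,\,\cdot\,]$ for some $E\in\mathfrak d_d$.*

Given $f$ as in (2) or (3) and $g\in\mathrm{IA}_N$, we transport conjugation by $g$ through $f$ to obtain a commensuration of $\Gamma'$. The argument then has three steps.

- Theorem C and successive approximation, in the spirit of Weil's local rigidity [Wei], realise this commensuration by an automorphism of the Malcev completion of $F_N$.
- An integrality argument shows that this automorphism preserves $F_N$.
- Letting $g$ vary gives an automorphism of $\mathrm{IA}_N$ that extends $f|_{\Gamma_1}$, and the following theorem applies to it.

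**Theorem 1.2** (Bridson–Wade [BW, Theorem D]). *For $N\ge3$, every automorphism of $\mathrm{IA}_N$ is conjugation by an element of $\mathrm{Aut}(F_N)$.*

### 1.1. Free normal subgroups and sharpness

The group $\mathrm{Aut}(F_N)$ has a non-elementary acylindrical action on a hyperbolic space [GH]. The infinite normal subgroup $\mathrm{Inn}(F_N)$ also acts non-elementarily [Osi], so each of its cosets contains a loxodromic element. Choose one of infinite order in $\mathrm{Out}(F_N)$. The normal closure of a suitable power is free [DGO]. For large $n$, its intersection $\Gamma$ with $\mathcal A_n$ is a free normal subgroup of infinite rank. It is not contained in $\mathrm{Inn}(F_N)$, by Propositions 2.7 and 5.3.

Let $b_1,b_2,\dots$ be a basis of $\Gamma$ and let $1\neq w\in\gamma_m\langle b_1,b_2\rangle$. Multiplying any subset of $\{b_3,b_4,\dots\}$ by $w$ defines an automorphism of $\Gamma$ that is trivial modulo $\Gamma_m$. Hence, for every $m$, uncountably many automorphisms of $\Gamma$ preserve $\Gamma_1,\dots,\Gamma_m$. By Theorem A, only the countably many conjugations preserve infinitely many $\Gamma_k$.

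### 1.2. What is not proved

Corollary B is a criterion, and does not list the normal subgroups that satisfy it. In particular, we do not decide whether every finitely generated normal subgroup not contained in $\mathrm{Inn}(F_N)$ is rigid. Nor do we prove the analogue of Theorem A for $\mathrm{Out}(F_N)$: our arguments make essential use of $\Gamma\cap\mathrm{Inn}(F_N)$.

### 1.3. Outline of the paper

Section 2 develops the properties of shears, and Section 3 uses them to prove Theorem C. Section 4 gives a test for an element of the Malcev completion to lie in $F_N$. In Section 5 we show that Theorem C applies to the graded Lie algebra of any substantial subgroup. Theorem A and Corollary B are proved in Section 6. Throughout, $N\ge3$ and $F=F_N$.

## 2. Shears and the Substitution Lemma

### 2.1. Background on free Lie algebras

Let $V$ be a rational vector space with a basis $\mathcal B$ of size $N$. Let $T$ be its tensor algebra and let $L=\bigoplus_{k\ge1}L_k\subset T$ be the free Lie algebra. The adjoint action of $L$ extends to an action of $T$ on $L$, written $\xi\cdot w$. We use four standard facts (see [Reu]).

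- **(F1)** The algebra $T$ has no zero divisors. If $pq=p'q'\ne0$, with all four elements homogeneous and $\deg p\ge\deg p'$, then $p=p'r$ and $q'=rq$ for some $r$.
- **(F2)** Commuting homogeneous elements of $L$ are linearly dependent. Hence a graded subspace of dimension at least two has trivial centraliser in $L$.
- **(F3)** If $t$ is a new letter, then $\xi\mapsto\xi\cdot t$ embeds $T$ in the free Lie algebra on $\mathcal B\cup\{t\}$.
- **(F4)** (Lazard elimination.) For $x\in\mathcal B$, the ideal generated by $\mathcal B\smallsetminus\{x\}$ is freely generated as a Lie algebra by the elements $v_n=x^n\cdot v$, where $v\in\mathcal B\smallsetminus\{x\}$ and $n\ge0$.

Let $\mathfrak d_k\cong\mathrm{Hom}(V,L_{k+1})$ be the space of derivations of $L$ of degree $k$. We identify $L$ with the ideal of inner derivations in $\mathfrak d$, so that $[D,w]=Dw$. Each $w\in L$ can be written uniquely as $\sum_{v\in\mathcal B}w_vv$ with $w_v\in T$. Induction on degree gives
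$$Dw=\sum_{v\in\mathcal B}w_v\cdot Dv\qquad(D\in\mathfrak d).\tag{2.1}$$

**Lemma 2.1.** *Let $\mathfrak k$ be a graded ideal of $L$ and let $\mathfrak w$ be a nonzero graded ideal of $\mathfrak k$. A derivation of $L$ that vanishes on $\mathfrak w$ is zero. An element of $\mathrm{GL}(V)$ that fixes $\mathfrak w$ pointwise is the identity.*

*Proof.* By (F2), both $\mathfrak k$ and $\mathfrak w$ are infinite dimensional and have trivial centraliser. Suppose that $D\mathfrak w=0$. For $k\in\mathfrak k$ and $w\in\mathfrak w$ we have $[Dk,w]=D[k,w]=0$, so $D\mathfrak k=0$. Repeating the argument gives $DL=0$. The proof for $g\in\mathrm{GL}(V)$ is the same, with $g-1$ in place of $D$. ∎

Fix $y\in\mathcal B$ and let $A=A_y$ be the subalgebra generated by $\mathcal B\smallsetminus\{y\}$. It is nonabelian because $N\ge3$. The number of occurrences of $y$ defines a second grading on $L$, the *$y$-degree*. A derivation has $y$-degree $j$ if it raises $y$-degree by $j$.

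**Definition 2.2.** For $u\in A$, the *shear* $u\partial_y$ is the derivation that vanishes on $A$ and sends $y$ to $u$.

The $y$-degree of a derivation is at least $-1$, and the derivations of $y$-degree $-1$ are exactly the shears. Nonzero shears are not inner, by (F2). If $w\in L$ has $y$-degree $j$, then (2.1) gives
$$(u\partial_y)w=w_y\cdot u,\qquad jw=w_y\cdot y.\tag{2.2}$$

### 2.2. The Substitution Lemma

The next lemma says that every nonzero ideal of $A$ contains elements that imitate a new free variable.

**Lemma 2.3** (Substitution Lemma). *Let $\mathfrak b$ be a graded ideal of $A$ and let $0\ne b\in\mathfrak b$ be homogeneous. Let $\xi_1,\xi_2\in T$ and $a_1,a_2\in[L,L]$. Suppose that for each homogeneous $u\in\mathfrak b$ of degree at least two there exists $X\in[L,L]$ with*
$$\xi_i\cdot u=[a_i,X]\qquad(i=1,2).$$
*Then there exists $\eta\in T$ with $\xi_ib=a_i\eta$ for $i=1,2$.*

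*Proof.* Choose distinct $x,z\in\mathcal B\smallsetminus\{y\}$. Let $\mathfrak j\supset[L,L]$ be the ideal of (F4), with free generators $v_n$. By the Poincaré–Birkhoff–Witt theorem we can write $\xi_ib=\sum_n\zeta_{in}x^n$, with each $\zeta_{in}$ in the enveloping algebra of $\mathfrak j$. Choose $M$ so large that the $a_i$ and the $\zeta_{in}$ involve only generators of index less than $M$.

As $\mathfrak j$ is free, there is a derivation $\pi$ from $\mathfrak j$ to the module $T\cdot t$ that sends $z_{M+n}$ to $x^n\cdot t$ for $n\ge0$ and kills the other free generators. It commutes with the actions of the $a_i$ and the $\zeta_{in}$. Take $u=[b,z_M]\in\mathfrak b$ and write $\pi X=\eta\cdot t$. Then
$$\xi_ib\cdot t=\pi\Big(\sum_n\zeta_{in}\cdot z_{M+n}\Big)=\pi(\xi_i\cdot u)=\pi[a_i,X]=a_i\eta\cdot t.$$
Now apply (F3). ∎

Taking $a_i=0$, and then using (2.2), we obtain the following.

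**Corollary 2.4.** *Let $\mathfrak b$ be a nonzero graded ideal of $A$. If $\xi\in T$ and $\xi\cdot\mathfrak b=0$, then $\xi=0$. If $w\in L$ is killed by $u\partial_y$ for every $u\in\mathfrak b$, then $w\in A$.*

**Lemma 2.5** (Integration). *Let $\mathfrak a\subset[A,A]$ and $\mathfrak b$ be nonzero graded ideals of $A$. Let $\Psi\colon\mathfrak a\to L$ be a linear map of degree $d\ge1$ whose values have $y$-degree $j\ge1$. Suppose that for every $u\in\mathfrak b$ there exists $X_u\in L$ with*
$$(u\partial_y)\Psi(a)=[a,X_u]\qquad\text{for all }a\in\mathfrak a.$$
*Then there exists $v\in L_d$ of $y$-degree $j$ with $\Psi(a)=[a,v]$ for all $a\in\mathfrak a$.*

*Proof.* For homogeneous $u$ we may take $X_u$ homogeneous of degree $\deg u+d-1$. Fix a homogeneous $0\ne b\in\mathfrak b$. Given nonzero homogeneous $a_1,a_2\in\mathfrak a$, the Substitution Lemma provides $\eta$ with $\Psi(a_i)_y\,b=a_i\eta$.

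The degree of $\Psi(a_i)_y$ is $\deg a_i+d-1\ge\deg a_i$. So (F1) gives $\Psi(a_i)_y=a_ir_i$ and $\eta=r_ib$, where $r_i=0$ if $\eta=0$. In particular $r_1=r_2$. There is therefore a single $r\in T$ with $\Psi(a)_y=ar$ for all $a\in\mathfrak a$. By (2.2) we have $j\Psi(a)=[a,r\cdot y]$, and we take $v=j^{-1}\,r\cdot y$. ∎

**Lemma 2.6** (Shears detect non-inner derivations). *Let $D\in\mathfrak d_k$ with $k\ge1$.*

1. *Suppose that $[u\partial_y,D]\in L$ for all $u$ in some nonzero graded ideal $\mathfrak b$ of $A_y$. Then the components of $D$ of positive $y$-degree lie in $L$.*
2. *If the hypothesis of (1) holds for every $y\in\mathcal B$, then $D\in L$.*

*Proof.* (1) The hypothesis passes to each component, so suppose that $D$ has $y$-degree $j\ge1$. Write $[u\partial_y,D]=-X_u\in L$. Evaluating at $a\in[A,A]$ gives $(u\partial_y)Da=[a,X_u]$. By Lemma 2.5, after adding an inner derivation of $y$-degree $j$, we may assume that $D$ vanishes on $[A,A]$. Then $D(A)$ centralises $[A,A]$, so $D(A)=0$.

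The inner derivation $[u\partial_y,D]$ now vanishes on $A$, so it is zero. Evaluating it at $y$ gives $(u\partial_y)Dy=0$ for all $u\in\mathfrak b$. Hence $Dy\in A$ by Corollary 2.4. But $Dy$ has $y$-degree $j+1$, so $D=0$.

(2) Decompose $D$ according to the $\mathbb Z^N$-grading given by all $N$ letters. The entries of each multidegree sum to $k\ge1$, so one of them is positive. Each component is therefore inner by (1). ∎

### 2.3. Invariant subalgebras

Call a graded subalgebra $\mathfrak n\subset\bigoplus_{k\ge1}\mathfrak d_k$ *invariant* if it is normalised by $\mathfrak d_0\oplus\mathfrak d_1$. Such an algebra is $\mathbb Z^N$-graded, since $\mathfrak d_0=\mathfrak{gl}(V)$. It is normalised by $L$, since $V\subset\mathfrak d_1$. Thus $\mathfrak n\cap L$ is an ideal of $L$ that contains $Dw$ for all $D\in\mathfrak n$ and $w\in L$.

For $x\in\mathcal B\smallsetminus\{y\}$, let $c_x\in\mathfrak d_1$ vanish on $A$ and send $y$ to $[x,y]$. Then
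$$[u\partial_y,c_x]=[x,u]\,\partial_y.\tag{2.3}$$
So every shear of positive degree lies in the subalgebra generated by $\mathfrak d_1$, and every shear normalises $\mathfrak n$. Equation (2.3) also shows that
$$\mathfrak b_y(\mathfrak n)=\{u\in A_y: u\partial_y\in\mathfrak n\}$$
is a graded ideal of $A_y$. It is contained in $\mathfrak n\cap[A_y,A_y]$, because $u=(u\partial_y)y$.

**Proposition 2.7.** *If $\mathfrak n$ is invariant and $\mathfrak n\not\subset L$, then $\mathfrak b_y(\mathfrak n)\ne0$ for every $y\in\mathcal B$.*

*Proof.* Choose $D\in\mathfrak n\smallsetminus L$ of degree $k$ and $y$-degree $j$, with $j$ as small as possible. For $u\in A$, the element $[u\partial_y,D]\in\mathfrak n$ has $y$-degree $j-1$, so it lies in $L$. Lemma 2.6 gives $j\le0$. If $j=-1$ we are done.

Suppose that $j=0$. Then $[u\partial_y,D]=0$ for all $u\in A$. Also $Dy=\xi\cdot y$ for some $\xi\in T$ of degree $k$ not involving $y$. Evaluating $[u\partial_y,D]$ at $y$ gives $Du=\xi\cdot u$ for all $u\in A$. For $x\in\mathcal B\smallsetminus\{y\}$ it follows that
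$$(\xi x-x\xi)\cdot u=D[x,u]-[x,Du]=[Dx,u].$$
Hence $Dx=\xi x-x\xi$ in $T$, by Corollary 2.4.

Let $\theta$ be the Dynkin map, defined by $\theta(\zeta v)=\zeta\cdot v$ for $\zeta\in T$ and $v\in V$. By (2.1), it is multiplication by $n$ on $L_n$. Applying it to the last equation gives
$$(k+1)Dx=\xi\cdot x-[x,\theta\xi]=Dx+[\theta\xi,x].$$
So $D$ agrees on $A$ with the inner derivation $w=k^{-1}\theta\xi$. Then $(\xi-w)\cdot A=0$, so $\xi=w$ and $D=w\in L$. This is a contradiction. ∎

## 3. Cocycles on invariant subalgebras

In this section we prove Theorem C. Fix an invariant subalgebra $\mathfrak n\not\subset L$, and write $\mathfrak k=\mathfrak n\cap L$ and $\mathfrak b_y=\mathfrak b_y(\mathfrak n)$. A *cocycle* is a linear map $\mathfrak n\to\mathfrak d$ satisfying the identity in Theorem C. We begin with cocycles whose values are inner.

**Proposition 3.1.** *If $\Psi\colon\mathfrak n\to L$ is a cocycle of degree $d\ge1$, then there exists $v\in L_d$ with $\Psi(D)=Dv$ for all $D\in\mathfrak n$.*

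*Proof.* The cocycle identity reads $\Psi[D,D']=D\Psi(D')-D'\Psi(D)$. Each $\mathbb Z^N$-homogeneous component of $\Psi$ is a cocycle. It is enough to treat these one at a time, since only finitely many multidegrees occur in $L_d$. As $d\ge1$, we may thus assume that $\Psi$ raises $y$-degree by some $j\ge1$, for some $y\in\mathcal B$.

For $a,u\in\mathfrak b_y$, the elements $a$ and $u\partial_y$ of $\mathfrak n$ commute. Hence
$$(u\partial_y)\Psi(a)=[a,\Psi(u\partial_y)].$$
Lemma 2.5 gives $v$ with $\Psi(a)=[a,v]$ for all $a\in\mathfrak b_y$. Subtract the cocycle $D\mapsto Dv$, so that $\Psi$ vanishes on $\mathfrak b_y$. We show that now $\Psi=0$.

If $D\in\mathfrak n$ maps $\mathfrak b_y$ into itself, the cocycle identity shows that $\Psi(D)$ centralises $\mathfrak b_y$, so $\Psi(D)=0$. This applies to the elements of $\mathfrak k\cap A_y$ and to the shears $u\partial_y$ with $u\in\mathfrak b_y$.

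Next let $w\in\mathfrak k$ have $y$-degree $m\ge1$. By induction on $m$,
$$(u\partial_y)\Psi(w)=\Psi\big((u\partial_y)w\big)=0\qquad(u\in\mathfrak b_y).$$
So $\Psi(w)\in A_y$ by Corollary 2.4. Its $y$-degree is $m+j>0$, so it is zero. Thus $\Psi$ vanishes on $\mathfrak k$. Every $D\in\mathfrak n$ preserves $\mathfrak k$, so $\Psi(D)$ centralises $\mathfrak k$ and is zero. ∎

**End of the proof of Theorem C.** We first show that $\delta(\mathfrak k)\subset L$. For $D\in\mathfrak n$ and $w\in\mathfrak k$ we have
$$\delta(Dw)\equiv[D,\delta w]\pmod L.$$
Taking $D\in\mathfrak k$ gives $\delta[\mathfrak k,\mathfrak k]\subset L$. If $u\in[\mathfrak b_y,\mathfrak b_y]$, then the shear $u\partial_y\in\mathfrak n$ maps $L$ into the ideal $[\mathfrak k,\mathfrak k]$. Therefore $[u\partial_y,\delta w]\in L$. This holds for every $y$, so $\delta w\in L$ by Lemma 2.6.

For $x\in\mathcal B$, define
$$\Psi_x(D)=[x,\delta D]-\delta[x,D]=\delta(Dx)-(\delta D)x.$$
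This is a cocycle of degree $d+1\geq1$, because $x$ normalises $\mathfrak n$. Its values lie in $L$, because $Dx\in\mathfrak k$. By Proposition 3.1 there exists $v_x\in L_{d+1}$ with $\Psi_x(D)=Dv_x$.

Define $E\in\mathfrak d_d$ by $Ex=v_x$. The same construction applied to the cocycle $[E,\,\cdot\,]$ gives $D\mapsto DEx$. Hence $\delta'=\delta-[E,\,\cdot\,]$ commutes with the action of each $x\in\mathcal B$, and so with the action of $L$. Comparing this with the cocycle identity gives $[\delta'w,D]=0$ for $w\in\mathfrak k$ and $D\in\mathfrak n$. Thus $\delta'(\mathfrak k)=0$ by Lemma 2.1. Finally $(\delta'D)w=\delta'(Dw)=0$ for all $w\in\mathfrak k$, so $\delta'D=0$ by the same lemma. ∎

## 4. Recognising $F_N$ in its Malcev completion

### 4.1. Background on the Malcev completion and Johnson homomorphisms

The material of this subsection is standard; see [MKS, Reu, Sat]. Let $x_1,\dots,x_N$ be a basis of $F$ and write $\mathcal B=\{Y_1,\dots,Y_N\}$. Let $\widehat L\subset\widehat T$ be the completions with respect to degree. Setting $x_i=\exp Y_i$ embeds $F$ in its Malcev completion $U=\exp\widehat L$.

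With $X_i=x_i-1$ we have $\widehat T=\mathbb Q\langle\!\langle X\rangle\!\rangle$. The Magnus maps $\mathbb Z[F]\to\mathbb Z\langle\!\langle X\rangle\!\rangle$ and $\mathbb F_p[F]\to\mathbb F_p\langle\!\langle X\rangle\!\rangle$ are injective. An element $w\in F$ lies in $\gamma_nF$ exactly when $w-1$ has no terms of degree less than $n$.

Every automorphism of $F$ extends uniquely to a continuous automorphism of $\widehat L$, acting also on $U$. We identify $F$ and $U$ with the groups of automorphisms that they induce by conjugation. For $k\ge1$, let $\mathbf A_k$ be the group of continuous automorphisms of $\widehat L$ that are trivial modulo terms of degree greater than $k$. Then $\mathbf A_1$ is complete for this filtration, $\mathbf A_k\cap\mathrm{Aut}(F)=\mathcal A_k$, and $\mathbf A_k\cap U=\exp\widehat L_{\ge k}$.

The degree $k$ part of $\beta-\mathrm{id}$ defines a surjective homomorphism $\tau_k\colon\mathbf A_k\to\mathfrak d_k$ with kernel $\mathbf A_{k+1}$. It is $\mathrm{Aut}(F)$-equivariant and maps $\mathbf A_k\cap U$ onto $L_k$. With the convention $[g,h]=ghg^{-1}h^{-1}$, we have $[\mathbf A_k,\mathbf A_l]\subset\mathbf A_{k+l}$ and
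$$\tau_{k+l}[g,h]=[\tau_kg,\tau_lh].\tag{4.1}$$
The images under $\tau_1$ of Magnus's finitely many generators of $\mathrm{IA}_N$ span $\mathfrak d_1$. If $g\in\mathbf A_k\smallsetminus\mathbf A_{k+1}$, we call $\tau_kg$ the *leading term* of $g$.

### 4.2. Cyclic derivatives

**Proposition 4.1.** *If $g\in U$ conjugates some nonabelian subgroup $H<F$ into $F$, then $g\in F$.*

The proof rests on two facts of a classical kind, about conjugacy and roots in nilpotent completions. The second goes back to Baumslag. We include a short proof using the cyclic derivative of Rota, Sagan and Stein [RSS].

**Lemma 4.2.**

1. *Elements of $F$ that are conjugate in $U$ are conjugate in $F$.*
2. *If $1\neq r\in F$ is not a proper power and $p$ is prime, then $r$ is not a $p$th power in $\mathbb Z\langle\!\langle X\rangle\!\rangle$.*

*Proof.* Let $d_i\colon\widehat T\to\widehat T\,\widehat\otimes\,\widehat T$ be the continuous derivation, for the outer bimodule structure, with $d_iX_j=\delta_{ij}\,1\otimes1$. Let $C_i$ be its composition with the map $a\otimes b\mapsto x_iba$. The Leibniz rule shows that $C_i(ab)=C_i(ba)$. It also shows that $C_i(t^p)\in p\,\mathbb Z\langle\!\langle X\rangle\!\rangle$ whenever $t\in\mathbb Z\langle\!\langle X\rangle\!\rangle$.

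For a cyclically reduced word $w$ we have
$$C_i(w)=\sum_{w=ax_ib}x_iba\;-\sum_{w=ax_i^{-1}b}bax_i^{-1},$$
where the sums run over occurrences of $x_i^{\pm1}$. Every term is a cyclic permutation of $w$. There is no cancellation, since no such permutation both begins with $x_i$ and ends with $x_i^{-1}$. So if $x_i^{\pm1}$ occurs in $w$, then $C_i(w)$ is a nonzero element of $\mathbb Z[F]$ supported on the conjugacy class of $w$. As $C_i$ is invariant under conjugation by $U$, this proves (1).

For (2), we may take $r$ cyclically reduced. Its cyclic permutations are distinct, so the nonzero coefficients of $C_i(r)\in\mathbb Z[F]$ are $\pm1$. Hence $C_i(r)$ is nonzero in $\mathbb F_p\langle\!\langle X\rangle\!\rangle$ for some $i$, and $r$ is not a $p$th power. ∎

*Proof of Proposition 4.1.* The centraliser of a nonzero $W\in\widehat L$ is $\mathbb QW$. Indeed, by (F2) a nonzero element of the centraliser has lowest term proportional to that of $W$. Subtracting the appropriate multiple of $W$ must then give zero.

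Let $1\ne w\in H$, and write $w$ as a power of an element $r\in F$ that is not a proper power. By Lemma 4.2(1) and the description of centralisers,
$$g=hr^s\qquad\text{for some }h\in F,\ s\in\mathbb Q.$$
As $H$ is nonabelian, we can choose $w\in\gamma_nF$ for any $n$. Then $g$ and $h$ agree in degrees less than $n$. It follows that $g\in\mathbb Z\langle\!\langle X\rangle\!\rangle$.

Now fix one such expression. The element $r^s=h^{-1}g$ is a unit of $\mathbb Z\langle\!\langle X\rangle\!\rangle$. If a prime $p$ divided the denominator of $s$, then $r^{1/p}$ would be a product of integer powers of $r$ and $r^s$. This would contradict Lemma 4.2(2). So $s\in\mathbb Z$ and $g\in F$. ∎

## 5. The graded Lie algebra of a substantial subgroup

For a subgroup $\Gamma<\mathrm{Aut}(F)$, let $\mathrm{gr}\,\Gamma\subset\mathfrak d$ be the span of the groups $\tau_k(\Gamma_k)$ for $k\ge1$. This is a graded subalgebra, and it is unchanged on passing to a finite-index subgroup. The aim of this section is to show that it satisfies the hypotheses of Theorem C when $\Gamma$ is substantial.

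**Lemma 5.1.** *A normal subgroup of $\mathrm{Aut}(F)$ not contained in $F$ is substantial. If $\Gamma$ is substantial, then $\Gamma_1\not\subset F$.*

*Proof.* The group $\mathrm{GL}(V)$ acts faithfully on $\mathfrak d_1/L_1$. Indeed $\mathrm{SL}(V)$ acts nontrivially because $N\ge3$, so the kernel consists of scalars, and a scalar $c$ acts as $c$. We also use that $\mathrm{IA}_N/F$ is torsion-free [BT], so that $\mathrm{Out}(F)$ is virtually torsion-free.

Let $\Gamma\not\subset F$ be normal. If $\gamma\in\Gamma\smallsetminus\mathrm{IA}_N$, then $\tau_1[\gamma,g]=(\gamma-1)\tau_1g\notin L_1$ for some Magnus generator $g$. So in all cases $\Gamma_1\not\subset F$, and the image of $\Gamma$ in $\mathrm{Out}(F)$ is infinite.

Now let $\Gamma$ be substantial and choose $\gamma\in\Gamma$ of infinite order in $\mathrm{Out}(F)$. After passing to a power, $g\gamma g^{-1}\in\Gamma$ for every Magnus generator $g$. Then either $\gamma$ or one of the elements $[\gamma,g]$ lies in $\Gamma_1\smallsetminus F$. ∎

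**Lemma 5.2.** *Let $\Gamma$ be substantial and let $K=\Gamma\cap F$. Then $\mathrm{gr}\,\Gamma$ is invariant and $\mathrm{gr}\,K$ is a nonzero ideal of $L$.*

*Proof.* Given $g\in\mathrm{Aut}(F)$ and $\gamma\in\Gamma_k$, some power of $g\gamma g^{-1}$ lies in $\Gamma_k$. So $\mathrm{GL}_N(\mathbb Z)$ preserves $\mathrm{gr}\,\Gamma$. Taking logarithms of elementary matrices and using the grading, we see that $\mathfrak d_0$ does too. Taking $g\in\mathrm{IA}_N$ and using (4.1) gives invariance under $\mathfrak d_1$.

The same argument shows that $\mathrm{gr}\,K\subset L$ is invariant, and that it contains $[\mathrm{gr}\,\Gamma,V]\ne0$. ∎

A non-inner automorphism can have an inner leading term, so the next statement does not follow at once from Lemma 5.1.

**Proposition 5.3.** *If $\Gamma$ is substantial, then $\mathrm{gr}\,\Gamma\not\subset L$.*

*Proof.* Suppose that $\mathfrak n=\mathrm{gr}\,\Gamma\subset L$. For $\gamma\in\Gamma_1$ put $\bar\nu(\gamma)=\sup\{m:\gamma\in U\mathbf A_m\}$. Completeness of $U$ gives $\bigcap_mU\mathbf A_m=U$, and Proposition 4.1 gives $U\cap\mathrm{Aut}(F)=F$. So $\bar\nu$ is finite on the nonempty set $\Gamma_1\smallsetminus F$. Let $e$ be the minimum of $\bar\nu-\nu$ on this set.

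Then $\Gamma_k\subset U\mathbf A_{k+e}$ for all $k\ge1$. The homomorphisms
$$\Gamma_k/\Gamma_{k+1}\longrightarrow U\mathbf A_{k+e}/U\mathbf A_{k+e+1}\cong\mathfrak d_{k+e}/L_{k+e}$$
define a linear map $\sigma\colon\mathfrak n\to\mathfrak d/L$, which is nonzero by the choice of $e$. Apply (4.1) modulo the normal subgroup $U$, passing to powers as in Lemma 5.2. This shows that $\sigma$ commutes with the action of $\mathfrak d_1$. It therefore commutes with $L$ and with all shears of positive degree. Since $L$ acts trivially on $\mathfrak d/L$, the map $\sigma$ vanishes on the ideal $[L,\mathfrak n]$.

Fix $y\in\mathcal B$. A nonzero element of $\mathfrak n$ of least $y$-degree is killed by all shears $u\partial_y$, so it lies in $A_y$ by Corollary 2.4. Thus $\mathfrak b=[A_y,\mathfrak n\cap A_y]$ is a nonzero graded ideal of $A_y$. For $u\in\mathfrak b$, the shear $u\partial_y$ maps $L$ into $[L,\mathfrak n]$. Hence
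$$[u\partial_y,\sigma w]=\sigma\big((u\partial_y)w\big)=0\qquad(w\in\mathfrak n).$$
Lemma 2.6 now gives $\sigma=0$, a contradiction. ∎

## 6. Extending isomorphisms to the Torelli subgroup

### 6.1. Depth is rescaled exactly

We first show that depth can be read off from any nontrivial normal subgroup consisting of inner automorphisms.

**Lemma 6.1.** *Let $\Gamma$ be substantial and let $J\subset F$ be a nontrivial normal subgroup of $\Gamma$. For $1\ne\gamma\in\mathrm{Aut}(F)$,*
$$\nu(\gamma)=\min_{1\ne w\in J}\big(\nu[\gamma,w]-\nu(w)\big).$$
*In particular, $J$ has trivial centraliser in $\mathrm{Aut}(F)$.*

*Proof.* Each difference is at least $\nu(\gamma)$. The algebra $\mathrm{gr}\,J$ is a nonzero ideal of $\mathrm{gr}(\Gamma\cap F)$, so Lemma 2.1 applies to it. If $\nu(\gamma)\ge1$, the leading term of $\gamma$ acts nontrivially on the leading term of some $w\in J$, and this $w$ gives equality. If $\nu(\gamma)=0$, use the image of $\gamma$ in $\mathrm{GL}(V)$ instead. ∎

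**Proposition 6.2.** *Let $f\colon\Gamma\to\Gamma'$ satisfy condition (2) or (3) of Theorem A. Then there exists $\lambda\in(0,\infty)$ with $\nu(f(\gamma))=\lambda\nu(\gamma)$ for all $\gamma\in\Gamma$. In particular, $f(\Gamma_1)=\Gamma'_1$.*

*Proof.* The subgroups $\Gamma\cap F$ and $f^{-1}(\Gamma'\cap F)$ are nontrivial and normal in $\Gamma$. They do not commute, by Lemma 6.1, so their intersection $J$ is nontrivial. By the same lemma, $J$ is a nonabelian free group.

Let $1\ne a\in J$, and put $p=\nu(a)$ and $q=\nu(f(a))$. Choose $1\ne w_0\in\gamma_nJ$ with $n>\max(p,q)$, and set $w_{m+1}=[a,w_m]$. Nonzero homogeneous elements of $L$ of different degrees do not commute. Since $J$ and $f(J)$ both lie in $F$, it follows that
$$\nu(w_m)=mp+\nu(w_0),\qquad\nu(f(w_m))=mq+\nu(f(w_0)).$$

Under condition (3), the limit must therefore equal $q/p$. Under condition (2), fix a sequence of pairs $(k,l)$ with $k\to\infty$ and $f(\Gamma_k)=\Gamma'_l$. The least $m$ with $w_m\in\Gamma_k$ equals both $k/p+O(1)$ and $l/q+O(1)$, so $l/k\to q/p$. In either case $\lambda=q/p$ is independent of $a$.

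Thus $\nu\circ f=\lambda\nu$ on $J$. Lemma 6.1, applied to $J$ and to $f(J)$, extends this equality to $\Gamma$. ∎

### 6.2. Homomorphisms that are tangent to the identity

**Proposition 6.3.** *Let $\Gamma$ be substantial and let $\Lambda$ have finite index in $\Gamma_1$. Let $\alpha\colon\Lambda\to\mathrm{IA}_N$ be a homomorphism with*
$$\nu\big(\alpha(\gamma)\gamma^{-1}\big)>\nu(\gamma)\qquad\text{for all }\gamma\ne1.$$
*Then there is a unique $\beta\in\mathbf A_1$ with $\alpha(\gamma)=\beta\gamma\beta^{-1}$ for all $\gamma\in\Lambda$. Moreover $\beta(F)\subset F$.*

*Proof.* Let $\mathfrak n=\mathrm{gr}\,\Lambda=\mathrm{gr}\,\Gamma$. By Lemma 5.2 and Proposition 5.3, Theorem C applies to $\mathfrak n$.

Let $d\ge1$, and suppose that $\alpha_d\colon\Lambda\to\mathbf A_1$ is a homomorphism with
$$c(\gamma):=\alpha_d(\gamma)\gamma^{-1}\in\mathbf A_{k+d}\qquad\text{for all }k\geq1\text{ and }\gamma\in\Lambda_k.\tag{$*_d$}$$
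The map $\alpha_1=\alpha$ satisfies $(*_1)$. Since $c(\gamma\gamma')=c(\gamma)\,\gamma c(\gamma')\gamma^{-1}$, the map $\tau_{k+d}\circ c$ is a homomorphism on $\Lambda_k$. It vanishes on $\Lambda_{k+1}$. These maps therefore define a linear map $\delta\colon\mathfrak n\to\mathfrak d$ of degree $d$.

For $\gamma\in\Lambda_k$ and $\gamma'\in\Lambda_l$, expanding the commutator gives
$$\alpha_d[\gamma,\gamma']=[c(\gamma)\gamma,\,c(\gamma')\gamma']\equiv[c(\gamma),\gamma']\,[\gamma,c(\gamma')]\,[\gamma,\gamma']\pmod{\mathbf A_{k+l+d+1}}.$$
So $\delta$ is a cocycle, and Theorem C gives $\delta=[E_d,\,\cdot\,]$ with $E_d\in\mathfrak d_d$. By (4.1), the homomorphism
$$\alpha_{d+1}(\gamma)=\exp(-E_d)\,\alpha_d(\gamma)\exp(E_d)$$
satisfies $(*_{d+1})$. The product $\beta=\exp(E_1)\exp(E_2)\cdots$ converges in $\mathbf A_1$, and $\beta^{-1}\alpha(\gamma)\beta=\gamma$ for all $\gamma\in\Lambda$.

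If a nontrivial element of $\mathbf A_1$ centralised $\Lambda$, its leading term would vanish on the nonzero ideal $\mathrm{gr}(\Lambda\cap F)$. This is excluded by Lemma 2.1, so $\beta$ is unique.

It remains to show that $\beta(F)\subset F$. Put $K=\Lambda\cap F$. For $w\in K$, the automorphism $\alpha(w)=\beta w\beta^{-1}$ is conjugation by $\beta(w)\in U$. It preserves $F$, so $\beta(w)\in F$ by Proposition 4.1. Thus $\beta(K)\subset F$.

Now let $x\in F$. The group $K\cap x^{-1}Kx$ has finite index in the nonabelian free group $\Gamma\cap F$. Its image under $\beta$ is a nonabelian subgroup of $F$, and $\beta(x)$ conjugates this image into $\beta(K)\subset F$. A second application of Proposition 4.1 gives $\beta(x)\in F$. ∎

**End of the proof of Theorem A.** Conjugation preserves depth, so (1) implies (2) and (3). Assume (2) or (3), and let $\lambda$ be given by Proposition 6.2.

For $g\in\mathrm{IA}_N$, the group $\Lambda=f(\Gamma_1\cap g^{-1}\Gamma_1g)$ has finite index in $\Gamma'_1$. Define $\alpha\colon\Lambda\to\Gamma'_1$ by $\alpha(f(\gamma))=f(g\gamma g^{-1})$. For $\gamma\ne1$,
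$$\nu\big(\alpha(f(\gamma))f(\gamma)^{-1}\big)=\lambda\,\nu[g,\gamma]>\lambda\,\nu(\gamma)=\nu(f(\gamma)).$$
Proposition 6.3 provides $\Phi(g)\in\mathbf A_1$, mapping $F$ into $F$, such that
$$f(g\gamma g^{-1})=\Phi(g)f(\gamma)\Phi(g)^{-1}\tag{6.1}$$
for all $\gamma$ in a finite-index subgroup of $\Gamma_1$.

By the uniqueness in Proposition 6.3, the validity of (6.1) on any finite-index subgroup determines $\Phi(g)$. It follows that $\Phi$ is a homomorphism and that it agrees with $f$ on $\Gamma_1$. Both $\Phi(g)$ and its inverse $\Phi(g^{-1})$ map $F$ into $F$, so $\Phi(g)\in\mathrm{IA}_N$. Since $f^{-1}$ rescales depth by $\lambda^{-1}$, the same construction applies to it and produces an inverse of $\Phi$. Thus $\Phi$ is an automorphism of $\mathrm{IA}_N$.

By Theorem 1.2, $\Phi$ is conjugation by some $\psi\in\mathrm{Aut}(F)$. The homomorphism $f'(\gamma)=\psi^{-1}f(\gamma)\psi$ is then the identity on the normal subgroup $\Gamma_1$ of $\Gamma$. So for every $\gamma\in\Gamma$, the element $\gamma^{-1}f'(\gamma)$ centralises $\Gamma_1\supset\Gamma\cap F$. It is trivial by Lemma 6.1, which proves (1). ∎

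**Proof of Corollary B.** The subgroup $\Gamma$ is substantial by Lemma 5.1, and the natural map is injective by Lemma 6.1. If it is surjective, then every $\Gamma_k$ is characteristic. Conversely, if infinitely many $\Gamma_k$ are characteristic, then every automorphism of $\Gamma$ satisfies condition (2) of Theorem A and is a conjugation. Finally, a filtered isomorphism between two such subgroups is a conjugation, and conjugate normal subgroups are equal. ∎
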